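\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\debar}{\bar{\partial}}
\newcommand{\CH}{\mathbf{CH}}
\newcommand{\emin}{\underline{\epsilon}}

\title{A gradient estimate for regularized residue currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bj\"ork and Samuelsson that, for complete intersections,
products of regularized residue currents converge unrestrictedly, at a H\"older rate, to the
Coleff-Herrera product. The proof bounds the gradient with respect to the regularization
parameters by a power of the smallest parameter.
\end{abstract}

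\maketitle

\section{Introduction}

Let $f\not\equiv 0$ be holomorphic on a connected complex manifold. Herrera and Lieberman,
\cite{HL}, showed that $1/f$ extends across its poles as a principal value current, and
$\debar(1/f)$ is called the residue current of $f$. Both are limits of smooth forms. If $\chi$ is a
\emph{cut-off function}, i.e., a smooth increasing function on $[0,\infty)$ that equals $0$ near
$0$ and $1$ near $\infty$, then
\[
\frac{\chi(|f|^2/\epsilon)}{f}\to\frac1f \quad\text{and}\quad
\frac{\debar\chi(|f|^2/\epsilon)}{f}\to\debar\frac1f \quad\text{as } \epsilon\to0^+ .
\]

For several functions, Coleff and Herrera, \cite{CH}, defined a product
$\debar(1/f_1)\wedge\cdots\wedge\debar(1/f_p)$ by integrating over the tubes
$\bigcap_j\{|f_j|^2=\epsilon_j\}$ and letting the $\epsilon_j$ tend to zero at very different
rates. Some restriction on the rates is necessary even for complete intersections, as Passare and
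Tsikh showed in \cite{PT}. Smooth regularizations behave better. Passare, \cite{P}, obtained
convergence along almost all paths $\epsilon_j=\delta^{s_j}$. Unrestricted convergence was proved
for two functions by Samuelsson, \cite{S1}, and in general by Bj\"ork and Samuelsson, \cite{BS}.
The purpose of this paper is to give a simpler proof of the latter result.

Let $X$ be a complex manifold of dimension $N$, let $V\subseteq X$ be an analytic set of pure
dimension $n$, and let $\CH_V$ be the sheaf of Coleff-Herrera currents on $V$. This sheaf, and the
products that appear below, are defined in Section~\ref{sec:CH}. A tuple of holomorphic functions
\emph{locally defines a complete intersection on $V$} if, for every $s$, the common zero set in $V$
of any $s$ of the functions is empty or has dimension $n-s$. A function $\chi$ is smooth on
$[0,\infty]$ if it is smooth on $[0,\infty)$ and $\chi(1/t)$ extends smoothly to $t=0$. Its
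$C^M$-norm is the larger of the $C^M$-norms of $\chi(t)$ and $\chi(1/t)$ on $[0,1]$.

\begin{theorem}[Bj\"ork-Samuelsson]\label{main}
Let $\mu\in\CH_V(X)$, and let $f_1,\ldots,f_q\in\mathcal{O}(X)$ be such that $(f_1,\ldots,f_p)$ and
$(f_1,\ldots,f_p,f_j)$, $p<j\le q$, locally define complete intersections on $V$. Let $\chi_j$ be
smooth on $[0,\infty]$, with $\chi_j(t)=O(t^{\ell_j})$ at $0$ and $\chi_j(\infty)=1$. Write
$\chi_j^\epsilon=\chi_j(|f_j|^2/\epsilon_j)$ and
\begin{align*}
T(\epsilon)&=\frac{\debar\chi_1^\epsilon\wedge\cdots\wedge\debar\chi_p^\epsilon\,
\chi_{p+1}^\epsilon\cdots\chi_q^\epsilon}{f_1^{\ell_1}\cdots f_q^{\ell_q}}\wedge\mu,\\
R&=\debar\frac{1}{f_1^{\ell_1}}\wedge\cdots\wedge\debar\frac{1}{f_p^{\ell_p}}\,
\frac{1}{f_{p+1}^{\ell_{p+1}}}\cdots\frac{1}{f_q^{\ell_q}}\wedge\mu .
\end{align*}
For each compact $K\subseteq X$ there are positive constants $\omega$, $M$, and $C$ such that
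\begin{equation}\label{mainest}
|T(\epsilon).\varphi-R.\varphi|\le C\|\varphi\|_M(\epsilon_1^\omega+\cdots+\epsilon_q^\omega)
\end{equation}
for all $\epsilon\in(0,\infty)^q$ and all $\varphi\in\mathscr{D}_{N,n-p}(X)$ with support in $K$.
Moreover, $T(\epsilon).\varphi$ extends to an $\omega$-H\"older continuous function on
$[0,\infty)^q$.

The exponent $\omega$ depends only on $V$, $f$, and $K$. The integer $M$ depends also on $\mu$ and
the $\ell_j$, and $C$ depends in addition on a bound for the $C^M$-norms of the $\chi_j$.
\end{theorem}

The complete intersection condition is taken here in the form in which it is used in \cite{BS}. In
Section~\ref{sec:proof} we show that \eqref{mainest} also holds under the weaker reading in which
only the zero sets of the full tuples are required to have the expected dimension.

The proof in \cite{BS} compares one principal value factor with its limit, uniformly in all the
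other parameters. To get this uniformity, it adapts coordinates on a resolution to the linear
relations among the exponents of the $f_j$, and it uses a Whitney type division lemma and a
Taylor-like expansion. The theorem is then reached by a double induction in which the variety
changes. For this one must first prove that $\debar$ maps Coleff-Herrera currents on $V$ with poles
along a hypersurface to Coleff-Herrera currents on the intersection. The extension to vector
bundles by L\"ark\"ang and Samuelsson Kalm, \cite{LS}, also turns on a division lemma.

Our proof is based on two remarks. First, $\epsilon_k\,\partial T/\partial\epsilon_k$ has the same
form as $T$, with $\chi_k$ replaced by a function that vanishes at $\infty$, and Stokes' theorem
removes any $\debar$ from that factor. Thus no induction is needed. Second, no uniformity is needed
either. By a classical lemma of Hardy and Littlewood it is enough to show that
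\[
|\nabla_\epsilon\, T(\epsilon).\varphi|\le C\|\varphi\|_M\,\emin^{\,\omega-1},
\qquad \emin:=\min_{1\le j\le q}\epsilon_j .
\]
We can therefore afford to lose a small power of every parameter, and the relations among the
exponents become irrelevant. The hypothesis on $f$ is used only to see that a certain meromorphic
$n$-form has no pole along certain divisors.

Several ingredients come from earlier work. The degree count in Lemma~\ref{pole} is the one behind
the division lemmas of \cite{S2} and \cite{BS}. Stokes' theorem is used in a similar way in
Samuelsson's proof, \cite{S2}, of the analogous result for analytic continuation. The device of
treating $|x^a|^2/\epsilon$ as an independent variable is taken from \cite{S1} and \cite{BS}, and
Lemma~\ref{rep} is due to Bj\"ork, \cite{B}. We prove everything that we need, apart from
Hironaka's theorem and textbook facts on analytic sets and distributions.

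We close this section with two elementary observations. Put $D=t\,d/dt$. If $\chi$ is smooth on
$[0,\infty]$, then so is $D\chi$, and
\begin{equation}\label{decay}
|D^m\chi(t)|\le C\min(t,1/t)\quad(m\ge1),\qquad |\chi(t)-\chi(\infty)|\le C\min(1,1/t).
\end{equation}
Moreover, where $f\ne0$,
\begin{equation}\label{chain}
d\,\chi(|f|^2/\epsilon)=(D\chi)(|f|^2/\epsilon)\Big(\frac{df}{f}+\frac{d\bar f}{\bar f}\Big).
\end{equation}
The second observation expresses the cancellation in a principal value; cf.\ \cite{CH} and
\cite{S1}.

\begin{lemma}\label{angle}
Let $F$ be smooth near the closed unit polydisc $\bar\Delta\subset\C^n$ and let
$\nu\in\mathbb{N}^n$. In polar coordinates $x_i=r_ie^{\mathrm{i}\theta_i}$,
\[
\Big|\int_{[0,2\pi]^n}\frac{F(x)}{x^\nu}\,d\theta\Big|\le C_\nu\|F\|_{C^{|\nu|}(\bar\Delta)}
\quad\text{for all } r\in(0,1]^n .
\]
\end{lemma}

\begin{proof}
The integral equals $G(r)/r^\nu$, where $G(r)=\int F e^{-\mathrm{i}\nu\cdot\theta}d\theta$ is smooth
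on $[0,1]^n$. At $r_i=0$ the derivative $\partial_{r_i}^mF$ is a trigonometric polynomial in
$\theta_i$ of degree at most $m$. Hence $\partial_{r_i}^mG=0$ on $\{r_i=0\}$ for $m<\nu_i$.
Taylor's formula, applied in one variable at a time, gives
$|G(r)|\le r^\nu\sup|\partial_r^\nu G|$.
\end{proof}

\section{The case of three factors}

To see the mechanism, take $V=X$, $\mu=1$, $\ell_j=1$, $p=2$, and $q=3$, and put
$u(\epsilon)=T(\epsilon).\varphi$. The example in \cite[Section 2]{BS} shows that the contribution
to $u$ from a single chart of a resolution may fail to converge. We therefore differentiate, and
integrate by parts, before resolving. With $\psi_j=D\chi_j$ we get
\begin{align*}
-\epsilon_3\frac{\partial u}{\partial\epsilon_3}
&=\int\frac{\psi_3^\epsilon\,\debar\chi_1^\epsilon\wedge\debar\chi_2^\epsilon}{f_1f_2f_3}\wedge\varphi,\\
-\epsilon_1\frac{\partial u}{\partial\epsilon_1}
&=\int\frac{\psi_1^\epsilon\,\chi_3^\epsilon\,\debar\chi_2^\epsilon}{f_1f_2f_3}\wedge\debar\varphi
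+\int\frac{\psi_1^\epsilon\,\debar\chi_2^\epsilon\wedge\debar\chi_3^\epsilon}{f_1f_2f_3}\wedge\varphi,
\end{align*}
and similarly for $\epsilon_2$. Each integral contains a factor $\psi_k^\epsilon$ that carries no
$\debar$ and has $\psi_k(\infty)=0$. Proposition~\ref{key} will show that such an integral is
$O(\epsilon_k\emin^{\,\omega-1})$. This is a poor bound when $\epsilon_k$ is much larger than
$\emin$, but it suffices because of the following lemma, which goes back to Hardy and Littlewood,
\cite{HaLi}.

\begin{lemma}\label{HLlemma}
Let $0<\omega<1$, and let $u\in C^1((0,\infty)^q)$ satisfy
$|\partial u/\partial\epsilon_k|\le A\,\emin^{\,\omega-1}$ for all $k$. Then $u$ extends
continuously to $[0,\infty)^q$, and
\[
|u(\epsilon)-u(\epsilon')|\le \frac{3qA}{\omega}\,\max_j|\epsilon_j-\epsilon_j'|^\omega .
\]
\end{lemma}

\begin{proof}
Let $d=\max_j|\epsilon_j-\epsilon_j'|$ and $\mathbf{1}=(1,\ldots,1)$. Follow the three segments from
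$\epsilon$ to $\epsilon+d\mathbf{1}$, then to $\epsilon'+d\mathbf{1}$, and then to $\epsilon'$. All
coordinates of $\epsilon+s\mathbf{1}$ are at least $s$, so along the first segment $u$ changes by at
most $qA\int_0^ds^{\omega-1}ds=qAd^\omega/\omega$. The same holds along the third. On the second
segment all coordinates are at least $d$, so the change is at most $qAd^\omega$. In particular $u$
is uniformly continuous, and so it extends.
\end{proof}

\section{Coleff-Herrera currents}\label{sec:CH}

Put $P=N-n$ and let $\mathcal{J}_V$ be the ideal sheaf of $V$. We use the same definitions as
\cite{BS}.

\begin{definition}
A $(0,P)$-current $\mu$ is a section of $\CH_V$ if $\debar\mu=0$, $\bar{\mathcal{J}}_V\mu=0$, and
$\mu$ has the \emph{Standard Extension Property}. The last condition means that
$\chi(|h|^2/\epsilon)\mu\to\mu$ as $\epsilon\to0^+$ whenever $\chi$ is a cut-off function and $h$
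is a local holomorphic function that vanishes identically on no component of $V$.
\end{definition}

For a current $\tau$ and a cut-off function $\chi$ one puts
\begin{equation}\label{prod}
\frac{1}{f^\ell}\,\tau=\lim_{\epsilon\to0^+}\frac{\chi(|f|^2/\epsilon)}{f^\ell}\,\tau,\qquad
\debar\frac{1}{f^\ell}\wedge\tau=\lim_{\epsilon\to0^+}\frac{\debar\chi(|f|^2/\epsilon)}{f^\ell}\wedge\tau,
\end{equation}
when the limits exist. By Leibniz' rule, the second current equals
$\debar(f^{-\ell}\tau)-f^{-\ell}\debar\tau$ when both terms are defined. The current $R$ in
Theorem~\ref{main} is obtained by applying these operations to $\mu$, from right to left. It is
known that the successive limits exist and do not depend on $\chi$, but this will also come out of
our proof.

To reduce to integrals over $V$ we need the following weak form of Bj\"ork's structure theorem,
\cite{B}. It involves no principal values. The proof is a variant of an argument from \cite{A} that
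is reproduced in \cite{BS}; we use difference quotients to separate the sheets of $V$.

\begin{lemma}\label{rep}
Each point of $V$ has a neighborhood $U$, with coordinates $z=(z',z'')\in\C^P\times\C^n$, and a
function $g\in\mathcal{O}(U)$ that vanishes identically on no component of $V\cap U$, with the
following property. For every $\mu\in\CH_V(X)$ there are a holomorphic differential operator $Q$ in
$U$ and an integer $s$ such that
\begin{equation}\label{repeq}
\mu.(\phi\,dz\wedge\bar\sigma)=\int_V\frac{Q(\phi)}{g^s}\,dz''\wedge\bar\sigma
\end{equation}
whenever $\phi\in\mathscr{D}(U\setminus g^{-1}(0))$ and $\sigma$ is a holomorphic $n$-form near the
support of $\phi$.
\end{lemma}

\begin{proof}
By the local parametrization theorem, \cite[Chapter II, \S4]{D}, we can choose a polydisc
$U=U'\times U''\Subset X$ such that the projection $V\cap U\to U''$ is proper and finite, and monic
polynomials $W_i\in\mathcal{O}(U'')[z_i]$, $1\le i\le P$, that vanish on $V\cap U$ and whose
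discriminants are not identically zero. Put $g=\prod_i\partial W_i/\partial z_i$. The zeros of $g$
in $V$ lie over the zeros of the discriminants, so they are nowhere dense in $V$.

Let $m$ be the order of $\mu$ in $U$. Then $\mu$ is annihilated by every smooth function whose
derivatives of order at most $m$ vanish on $V$, \cite[Theorem 2.3.3]{Ho}. Put
\[
H(\zeta,z)=\prod_{i=1}^P\Big(\frac{W_i(z_i,z'')-W_i(\zeta_i,z'')}{z_i-\zeta_i}\Big)^{m+1}.
\]
This is a polynomial in $\zeta\in\C^P$ and $z'$, and $H(z',z)=g(z)^{m+1}$. By properness,
$c\mapsto\mu.(c(z'')(z')^\beta dz\wedge d\bar z'')$ is a distribution on $U''$ for each multi-index
$\beta$. It is $\debar$-closed since $\mu$ is, so it equals
$c\mapsto\int c\,h_\beta\,dz''\wedge d\bar z''$ for some $h_\beta\in\mathcal{O}(U'')$. Let
$b_\alpha(\zeta,z'')$ be the holomorphic function obtained from $(z'-\zeta)^\alpha H(\zeta,z)$ by
replacing each monomial $(z')^\beta$ by $h_\beta(z'')$. By the quotient rule,
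\[
\frac{Q(\phi)}{g^s}:=\sum_{|\alpha|\le m}\frac{b_\alpha(z)}{\alpha!}\,
\partial_{z'}^\alpha\Big(\frac{\phi(z)}{H(\zeta,z)}\Big)\Big|_{\zeta=z'},\qquad s=(m+1)^2,
\]
defines a holomorphic differential operator $Q$ in $U$.

To verify \eqref{repeq} we may assume that $\phi$ is supported in a small polydisc $B'\times B''$
in which $V$ is a graph $z'=\zeta(z'')$ and $H(\zeta(z''),z)\ne0$. Put $w=z'-\zeta(z'')$. In this
polydisc $\bar w_i\mu=0$, and hence $d\bar w_i\wedge\mu=0$. Modulo the $dw_i$, the form $\sigma$ is
a holomorphic multiple of $dz''$. Since $Q$ commutes with anti-holomorphic factors, we may assume
that $\sigma=dz''$.

Let $c_\alpha(z'')$ be the coefficient of $w^\alpha$ in the Taylor expansion of
$\phi/H(\zeta(z''),z)$ in $w,\bar w$ at $w=0$. We claim that
\[
\phi-\sum_{|\alpha|\le m}c_\alpha(z'')\,w^\alpha H(\zeta(z''),z)
\]
annihilates $\mu$ in all of $U'\times B''$. Near the graph, this function is a sum of multiples of
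the $\bar w_i$ and a function that vanishes to order $m+1$ on $V$. Near any other point of $V$ we
have $\phi=0$ and $z_i\ne\zeta_i(z'')$ for some $i$. The $i$th difference quotient then vanishes on
$V$, so $H$ vanishes to order $m+1$ on $V$. This proves the claim, and thus
\[
\mu.(\phi\,dz\wedge d\bar z'')=\sum_{|\alpha|\le m}\int_{B''}
c_\alpha(z'')\,b_\alpha(\zeta(z''),z'')\,dz''\wedge d\bar z'',
\]
which is \eqref{repeq}.
\end{proof}

\section{The key estimate}

In this section $\mu\in\CH_V(X)$, no $f_j$ vanishes identically on a component of $V$, and the
$\chi_j$ are as in Theorem~\ref{main} except that their values at $\infty$ are arbitrary. Notice
that $\chi_j^\epsilon/f_j^{\ell_j}$ is smooth on $X\times(0,\infty)^q$, because
$\chi_j(t)/t^{\ell_j}$ is smooth on $[0,\infty)$. For $J\subseteq\{1,\ldots,q\}$ we put
\[
T_J(\epsilon)=\frac{\bigwedge_{j\in J}\debar\chi_j^\epsilon\,\prod_{j\notin J}\chi_j^\epsilon}
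{f_1^{\ell_1}\cdots f_q^{\ell_q}}\wedge\mu .
\]

\begin{proposition}\label{key}
Let $k\notin J$. Assume that $\chi_k(\infty)=0$ and that the functions $f_j$, $j\in J\cup\{k\}$,
locally define a complete intersection on $V$. Then
\[
|T_J(\epsilon).\varphi|\le C\|\varphi\|_M\,\epsilon_k\,\emin^{\,\omega-1}
\]
for all $\varphi\in\mathscr{D}_{N,n-|J|}(X)$ with support in $K$. Here $0<\omega<1$, and the
constants depend on the data as in Theorem~\ref{main}.
\end{proposition}

\begin{proof}
By a partition of unity we may assume that $\varphi=\phi\,dz\wedge d\bar z_I$, with $|I|=n-|J|$, is
supported in a fixed small compact subset of a set $U$ as in Lemma~\ref{rep}. Put
$f_0=gf_1\cdots f_q$ and $\chi_0^\epsilon=\chi_0(|f_0|^2/\epsilon_0)$, where $\chi_0$ is a fixed
cut-off function. By the Standard Extension Property it is enough to estimate
$T_J(\epsilon).(\chi_0^\epsilon\varphi)$ independently of $\epsilon_0>0$.

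By \eqref{chain}, $\debar\chi_j^\epsilon=(D\chi_j)^\epsilon\,d\bar f_j/\bar f_j$. We apply
\eqref{repeq} with $\sigma$ equal to the $n$-form
\[
\eta=\bigwedge_{j\in J}\frac{df_j}{f_j}\wedge dz_I ,
\]
and we expand the action of $Q$ using Leibniz' rule and \eqref{chain}. Then
$T_J(\epsilon).(\chi_0^\epsilon\varphi)$ becomes a finite sum of integrals
\begin{equation}\label{onV}
\int_V\frac{\phi'}{f_0^{\,s'}}\prod_{j=0}^q\psi_j(|f_j|^2/\epsilon_j)\;dz''\wedge\bar\eta .
\end{equation}
Here $s'\in\mathbb{N}$, the function $\phi'$ is a derivative of $\phi$ times a fixed holomorphic
function, and $\psi_j=D^{m_j}\chi_j$, with $m_j\ge1$ for $j\in J$.

By Hironaka's theorem, \cite{Hi}, \cite{BM}, after shrinking $U$ there are a complex manifold
$\mathcal{V}$ and a proper modification $\pi\colon\mathcal{V}\to V\cap U$ such that $\pi^*f_0$ is
locally a monomial times an invertible function. The same then holds for each factor of $\pi^*f_0$.
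We pull \eqref{onV} back and split it by a finite partition of unity. Each piece is supported in the
unit polydisc $\Delta$ of a chart in which
\[
\pi^*f_j=v_j\,x^{a_j},\qquad a_j=(a_{j1},\ldots,a_{jn}),\qquad 0\le j\le q,
\]
with $v_j$ holomorphic and invertible near $\bar\Delta$. Write $x_S=\prod_{i\in S}x_i$. By
Lemma~\ref{pole} below, $\pi^*\eta=c\,dx/x_S$, where $c$ is holomorphic and
\begin{equation}\label{S}
S=\{i;\ a_{ki}=0,\ \text{and } a_{ji}>0 \text{ for some } j\in J\}.
\end{equation}
With $\nu=s'a_0$, each piece is therefore of the form
\[
\mathcal{I}=\int_\Delta\frac{\Phi(x,t)}{x^\nu\,|x_S|^2}\,dx\wedge d\bar x,\qquad
t_j=\frac{|x^{a_j}|^2}{\epsilon_j},
\]
where
\[
\Phi(x,t)=\tilde\phi(x)\prod_{j=0}^q\psi_j(|v_j(x)|^2t_j)
\]
and $\tilde\phi$ is $\pi^*\phi'$ times a fixed smooth function. The integrand vanishes near its
poles because of the factor $\psi_0$.

The $t_j$ are constant on each torus $\{|x_i|=r_i,\ 1\le i\le n\}$. We can thus apply
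Lemma~\ref{angle} to $\Phi(\cdot,t)$, with $t$ held fixed, and we get
\begin{equation}\label{radial}
|\mathcal{I}|\le C\int_{(0,1]^n}\|\Phi(\cdot,t)\|_{C^{|\nu|}(\bar\Delta)}
\prod_{i\in S}\frac{dr_i}{r_i}\prod_{i\notin S}r_i\,dr_i,\qquad t_j=\frac{r^{2a_j}}{\epsilon_j}.
\end{equation}
For fixed $t$, the $x$-derivatives of $\psi_j(|v_j|^2t_j)$ are combinations of the functions
$(D^m\psi_j)(|v_j|^2t_j)$, with smooth coefficients that do not depend on $t$. By \eqref{decay} all
these functions are bounded. They are $O(\min(1,t_j))$ if $j\in J$, and $O(\min(1,1/t_k))$ if $j=k$.
Hence, for $M$ large and any $\gamma,\delta\in(0,1]$,
\[
\|\Phi(\cdot,t)\|_{C^{|\nu|}(\bar\Delta)}\le C\|\varphi\|_M\,t_k^{-\gamma}\prod_{j\in J}t_j^{\delta}.
\]

Let $\kappa\ge1$ be an upper bound for the numbers $a_{ji}$, $j\ge1$, in the finitely many charts
needed to cover $K$. It depends only on $V$, $f$, and $K$. Take $\gamma<1/\kappa$ and insert the
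last estimate in \eqref{radial}. The result is a product of one-variable integrals. If $i\in S$,
then by \eqref{S} the exponent of $r_i$ is at least $2\delta-1>-1$. If $i\notin S$, it is at least
$1-2\gamma\kappa>-1$. All the integrals converge, and so
\[
|\mathcal{I}|\le C\|\varphi\|_M\,\epsilon_k^{\gamma}\prod_{j\in J}\epsilon_j^{-\delta}.
\]

Finally, fix any $\omega\in(0,1/\kappa)$. If $J$ is empty, take $\gamma=\omega$. Otherwise take
$\omega<\gamma<1/\kappa$ and $\delta=(\gamma-\omega)/|J|$. In both cases
\[
\epsilon_k^{\gamma}\prod_{j\in J}\epsilon_j^{-\delta}
\le(\epsilon_k/\emin)^\gamma\,\emin^{\,\omega}\le\epsilon_k\,\emin^{\,\omega-1}. \qedhere
\]
\end{proof}

\subsection{The poles of $\eta$}
The notation is that of the preceding proof. This is the only place where the dimensions of the
common zero sets enter.

\begin{lemma}\label{pole}
With $S$ given by \eqref{S}, the form $x_S\,\pi^*\eta$ is holomorphic.
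\end{lemma}

\begin{proof}
We have
\begin{equation}\label{dlog}
\pi^*\frac{df_j}{f_j}=\sum_i a_{ji}\frac{dx_i}{x_i}+\frac{dv_j}{v_j}.
\end{equation}
Since $dx_i\wedge dx_i=0$, the poles of $\pi^*\eta$ are at most simple, and they occur only along
hyperplanes $E=\{x_i=0\}$ for which $L=\{j\in J;\ a_{ji}>0\}$ is non-empty. It remains to show that
there is no pole along $E$ if $a_{ki}>0$.

Near a point of $E$ at which no other coordinate vanishes,
\[
\pi^*\eta=\Big(\frac{dx_i}{x_i}\wedge\xi_1+\xi_2\Big)\wedge\pi^*\sigma,\qquad
\sigma=\bigwedge_{j\in J\setminus L}\frac{df_j}{f_j}\wedge dz_I,
\]
where $\xi_1$, $\xi_2$, and $\sigma$ are holomorphic and $\sigma$ has degree $n-|L|$. Now $\pi$ maps
$E$ into the common zero set in $V$ of the $f_j$ with $j\in L\cup\{k\}$, and this set has dimension
at most $n-|L|-1$. So $\pi|_E$ has rank less than $n-|L|$ everywhere, and the pullback of $\sigma$ to
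$E$ vanishes. This means that $dx_i\wedge\pi^*\sigma$ is divisible by $x_i$. Hence $\pi^*\eta$ is
holomorphic at generic points of $E$, and so it has no pole along $E$.
\end{proof}

\section{Proof of Theorem \ref{main} and an extension}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
For the moment, allow arbitrary values $\chi_j(\infty)$ in the definition of $T$. We claim that, for
each $k$,
\begin{equation}\label{claim}
|T(\epsilon).\varphi|\le C\|\varphi\|_M\,\epsilon_k\,\emin^{\,\omega-1}
\quad\text{if } \chi_k(\infty)=0 .
\end{equation}
For $k>p$ this is Proposition~\ref{key}. For $k\le p$, let $J=\{1,\ldots,p\}\setminus\{k\}$. Since
$\debar\mu=0$, Leibniz' rule gives
\[
T=\pm\,\debar T_J+\sum_{j>p}\pm\,T_{J\cup\{j\}} .
\]
Proposition~\ref{key}, with the same $k$, applies to $T_J.\debar\varphi$ and to each
$T_{J\cup\{j\}}.\varphi$. This proves \eqref{claim}.

Now let $\chi_j(\infty)=1$ for all $j$. The current $\epsilon_k\,\partial T/\partial\epsilon_k$ is
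obtained from $T$ by replacing $\chi_k$ by $-D\chi_k$, which is $O(t^{\ell_k})$ at $0$ and vanishes
at $\infty$. By \eqref{claim}, with $M$ increased by one,
\[
\Big|\frac{\partial}{\partial\epsilon_k}\,T(\epsilon).\varphi\Big|
\le C\|\varphi\|_M\,\emin^{\,\omega-1},\qquad 1\le k\le q .
\]
Lemma~\ref{HLlemma} now shows that $T(\epsilon).\varphi$ is $\omega$-H\"older continuous on
$[0,\infty)^q$ and that \eqref{mainest} holds with $T(0)$ in place of $R$. In particular, $T(0)$ is
a current.

It remains to identify $T(0)$. If one $\chi_k$ is replaced by another function that satisfies the
hypotheses, then $T$ changes by a current to which \eqref{claim} applies. On the diagonal
$\epsilon=(s,\ldots,s)$ the change is $O(s^\omega)$, so $T(0)$ does not depend on the $\chi_j$. We
may thus take them to be cut-off functions. What we have proved applies also to each of the tuples
$(f_j,\ldots,f_q)$. Hence the successive limits \eqref{prod} that define $R$ exist, and by
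continuity
\[
R=\lim_{\epsilon_1\to0^+}\cdots\lim_{\epsilon_q\to0^+}T(\epsilon)=T(0). \qedhere
\]
\end{proof}

Since the limits may be taken in any order, it follows that $R$ is alternating in its residue
factors and does not otherwise depend on the order of the factors.

We finish with the weaker form of the hypothesis that was mentioned in the introduction. Put
$Z=V\cap\{f_1=\cdots=f_p=0\}$.

\begin{proposition}
The estimate \eqref{mainest} still holds if the complete intersection hypothesis in
Theorem~\ref{main} is replaced by the following: no $f_j$ vanishes identically on a component of
$V$, $\dim Z\le n-p$, and $\dim(Z\cap f_j^{-1}(0))\le n-p-1$ for $j>p$. Here $R$ is defined as
before near $Z$, and $R=0$ outside $Z$.
\end{proposition}

\begin{proof}
One equation lowers the local dimension by at most one, so the hypothesis of Theorem~\ref{main} is
satisfied near each point of $Z$. By a partition of unity it is therefore enough to show that
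$|T(\epsilon).\varphi|\le C\|\varphi\|_M\min(\epsilon_k,1)$ when $\varphi$ is supported in a set $U$
where some $f_k$, $k\le p$, has no zeros.

We repeat the proof of Proposition~\ref{key} up to \eqref{radial}, now with $J=\{1,\ldots,p\}$. In
place of Lemma~\ref{pole} we multiply out \eqref{dlog}, as in \cite{BS}. This gives
$\pi^*\eta=\sum_Sc_S\,dx/x_S$, where the $c_S$ are holomorphic and $S$ runs over the sets for which
the matrix $(a_{ji})_{j\le p,\,i\in S}$ has rank $|S|$. Thus \eqref{radial} holds for the term
corresponding to each such $S$. By \eqref{decay},
\[
\|\Phi(\cdot,t)\|_{C^{|\nu|}(\bar\Delta)}\le C\|\varphi\|_M\prod_{j\le p}\lambda(t_j),\qquad
\lambda(t)=\min(t,1/t)\le1 .
\]
Since $a_k=0$, we have $\lambda(t_k)\le\min(\epsilon_k,1)$. Fix the $r_i$ with $i\notin S$. By the
rank condition, some $|S|$ of the functions $\log t_j$, with $j\le p$ and $j\ne k$, form an affine
coordinate system in the space of $(\log r_i)_{i\in S}$. As $\int_0^\infty\lambda(t)\,dt/t=2$, the
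integral in \eqref{radial} is at most $C\|\varphi\|_M\min(\epsilon_k,1)$.
\end{proof}

\end{document}
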